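\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The Laurent property of nonautonomous bilinear equations]{A short proof of the Laurent criterion for the nonautonomous Hirota-Miwa and discrete BKP equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mase determined the coefficients for which the nonautonomous Hirota-Miwa and discrete BKP equations have the Laurent property, and showed that these are the gauge transforms of constants.
We give a shorter proof, which treats the two equations together over any field.
First we observe that, where one iterate vanishes, the right-hand sides of two copies of the equation become linear forms in the same quantities.
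The Laurent property holds exactly when these forms are proportional.
Next we construct the gauge transformation by solving recurrences.
Finally we reprove the quadratic degree bound for one-dimensional reductions with the Laurent property, by showing that the orders of their poles in the initial values do not depend on the coefficients or the field.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

A rational recurrence divides by earlier iterates, so one expects its denominators to become more complicated at every step.
For some recurrences they remain monomials.
Fomin and Zelevinsky established this for cluster algebras \cite{cluster1} and for many discrete equations \cite{fz}.

\begin{definition}[Laurent property]
An initial value problem is said to have the Laurent property when all its iterates lie in the ring generated over the base field by the initial values and their inverses.
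\end{definition}

When the coefficients vary, this is a restriction on them, which one can detect by letting an iterate vanish.

\begin{example}[cf.\ {\cite[\S 1]{mase}}]
Let $f_m f_{m-2} = f_{m-1} + \beta_m$ with $\beta_m \ne 0$, $f_0 = X$ and $f_1 = Y$.
At $Y = -\beta_2$ we have $f_2 = 0$ and $f_3 = -\beta_3/\beta_2$.
If $f_4$ is a Laurent polynomial, then $f_4 f_2 = f_3 + \beta_4$ vanishes there too, so that $\beta_4 \beta_2 = \beta_3$.
\end{example}

For the Hirota-Miwa and discrete BKP equations \cite{hirota, miwa} with constant coefficients, the Laurent property was proved in \cite{fz} by the caterpillar lemma.
Speyer \cite{speyer} and Carroll and Speyer \cite{cs} later expressed the iterates as sums over perfect matchings and over groves.
Mase \cite{mase} settled the nonautonomous case: the Laurent property is equivalent to explicit relations among the coefficients, and also to gauge equivalence with an autonomous equation.
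His proof, the only one we know of, has three parts for each equation.
These are an induction on the Laurent property and irreducibility in the autonomous case, a second computation for the necessity of the relations, and a chain of compatibility conditions for the gauge.

The first aim of this paper is to shorten that proof.
A single identity (Lemma~\ref{lem:local}) gives both necessity and sufficiency, for both equations, directly with variable coefficients.
We keep the strategy of computing modulo an iterate that is coprime to its neighbours.
It goes back to Hickerson's argument for Somos sequences \cite{gale}, is used in \cite{fz, mase}, and is closely related to singularity confinement \cite{hone, copr}.

The second aim concerns Mase's theorem that one-dimensional reductions with the Laurent property have at most quadratic degree growth.
For autonomous equations, Galashin and Pylyavskyy \cite[Proposition~11.4]{gp} derived quadratic growth from the formulas of \cite{speyer, cs}, and Can \cite{can} recently found exact degrees for some families.
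The proof in \cite{mase} first extends the coefficient relations to reduced equations, then applies a gauge transformation, and then changes the characteristic.
We replace these three steps by Lemma~\ref{lem:nocancel}.

In \textsection\ref{sec:eq}, we put the two equations in a common form and recall the definitions from \cite{mase}.
In \textsection\ref{sec:zero}, we study the vanishing of an iterate.
In \textsection\ref{sec:main}, we prove the classification (Theorem~\ref{thm:main}), and in \textsection\ref{sec:deg} the degree bound (Theorem~\ref{thm:ent}).
The base field $k$ is arbitrary, and no proof relies on a result from the papers cited.


\section{The equations and their initial value problems}\label{sec:eq}

In $\mathbb{Z}^3$, let
\[
	v_1 = (-1,0,0), \quad v_2 = (0,-1,0), \quad v_3 = (0,0,-1),
\]
and put $w = v_1 + v_2 + v_3$ and $u_i = w - v_i$.
For $n \in \{2, 3\}$ and coefficients $\alpha^{(i)}_h \in k^{\times}$, we consider
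\begin{equation}\label{eq:main}
	f_h f_{h+w} = F_h, \qquad F_h = \sum_{i=1}^{n} \alpha^{(i)}_h f_{h+v_i} f_{h+u_i}.
\end{equation}
We call this the equation at $h$, and also write $\alpha, \beta, \gamma$ for $\alpha^{(1)}, \alpha^{(2)}, \alpha^{(3)}$.
For $n = 3$ it is the nonautonomous discrete BKP equation.
For $n = 2$ it is the nonautonomous Hirota-Miwa equation, written in the lattice basis $v_1, v_2, w - v_1 - v_2$.

The \emph{shifts} are the $v_i$ and $u_i$ with $i \le n$.
Let $S$ be the monoid they generate, and write $x \le y$ if $x - y \in S$.
The \emph{extremal} shifts are $v_1, v_2, v_3$ if $n = 3$, and all four shifts if $n = 2$.
The \emph{walls} are the coordinate functions $x_1, x_2, x_3$, together with $t(x) = x_1 + x_2 - x_3$ if $n = 2$.
The following facts are read off from the coordinates.
\begin{itemize}
\item[(W1)]
$x \le y$ if and only if $\omega(x) \le \omega(y)$ for every wall $\omega$.
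\item[(W2)]
Each wall takes the values $0$ and $-1$ on each pair $\{v_i, u_i\}$, $i \le n$, and vanishes on exactly two extremal shifts.
\item[(W3)]
If $v$ is extremal and $s$ is another shift or $w$, then $\omega(v) = 0$ and $\omega(s) = -1$ for some wall $\omega$.
\end{itemize}
(For (W1) with $n = 2$: if $a, b \ge 0$ and $0 \le c \le a + b$, write $c = a' + b'$ with $0 \le a' \le a$ and $0 \le b' \le b$. Then $-(a,b,c) = (a-a')v_1 + (b-b')v_2 + a'u_2 + b'u_1$.)

\begin{definition}[good domain]
A nonempty set $H \subset \mathbb{Z}^3$ is a good domain if it is upward closed for $\le$ and each of its points has only finitely many points of $H$ below it.
Its initial points form the set $H_0 = \{ h \in H \mid h + w \notin H \}$.
We put $f_q = X_q$, an indeterminate, for $q \in H_0$, and determine the other $f_h$ $(h \in H)$ from \eqref{eq:main}.
The equation has the Laurent property if this problem has it for every good domain.
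\end{definition}

We can argue by induction along $\le$ in $H$.
For instance, $f_h$ involves only the $X_q$ with $q \le h$.

\begin{definition}[gauge transformation]
A function $\phi \colon \mathbb{Z}^3 \to k^{\times}$ acts on the coefficients by
\[
	\alpha^{(i)}_h \longmapsto \frac{\phi_h \phi_{h+w}}{\phi_{h+v_i} \phi_{h+u_i}} \, \alpha^{(i)}_h .
\]
\end{definition}

This is a group action.
It preserves the Laurent property, because $\phi_h f_h$ solves the new equation with the rescaled initial values $\phi_q X_q$.


\section{Zeros of the iterates}\label{sec:zero}

In this section the coefficients are arbitrary, and $H$ is a good domain.
The first lemma is a differential form of the observation on which Mase bases his proof of irreducibility \cite[\S 2]{mase}.

\begin{lemma}\label{lem:der}
Let $h \in H \setminus H_0$, let $v$ be an extremal shift, and put $u = w - v$.
Let $q$ be the first initial point among $h + v, h + 2v, \ldots$\,.
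Then $q + u \in H_0$ and
\[
	\frac{\partial f_h}{\partial X_q} = \frac{c \, f_{h+u}}{X_{q+u}} \quad \text{for some } c \in k^{\times}.
\]
In particular, every iterate is a well-defined nonzero rational function.
\end{lemma}

\begin{proof}
By induction, the iterates below $h$ are nonzero.
Write $\partial = \partial / \partial X_q$, and let $x$ be one of $h, h + v, \ldots, q - v$.
By (W1) and (W3), only $f_x$ and $f_{x+v}$ can depend on $X_q$ in the equation at $x$.
Differentiating it gives
\[
	\frac{\partial f_x}{f_{x+u}} = a \, \frac{\partial f_{x+v}}{f_{x+v+u}},
\]
where $a$ is one of the coefficients.
Hence $\partial f_h / f_{h+u} = c / f_{q+u}$.
The point $q + u = (q - v) + w$ lies in $H$ and below $q$, so it is initial.
\end{proof}

By a \emph{prime} we mean an irreducible polynomial $\pi$ in the $X_q$ that is not a monomial.
Let $\mathcal{O}_\pi$ be the ring of rational functions $f$ with $\ord_\pi f \ge 0$.
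The Laurent polynomials are the functions that lie in every $\mathcal{O}_\pi$.

\begin{lemma}\label{lem:one}
For each prime $\pi$, at most one $h \in H$ satisfies $\ord_\pi f_h > 0$.
\end{lemma}

\begin{proof}
Let $Z \subset H \setminus H_0$ be the set of such points.
Suppose that it contains $x \ne y$, and choose them so that the number of points of $H$ below $x$ plus the number below $y$ is least.
After exchanging $x$ and $y$ if necessary, $\omega(x) > \omega(y)$ for some wall $\omega$.

Let $v$ be an extremal shift with $\omega(v) = 0$, and take $q$ and $u$ as in Lemma~\ref{lem:der} with $h = x$.
Since $\omega(q) = \omega(x) > \omega(y)$, the variable $X_q$ does not occur in $f_y$, and so it does not occur in $\pi$.
Thus $\partial / \partial X_q$ maps $\pi \mathcal{O}_\pi$ into itself, and Lemma~\ref{lem:der} gives $x + u \in Z$.
By (W2) there are two choices of $v$, so we can arrange $x + u \ne y$.
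The pair $x + u, y$ contradicts minimality.
\end{proof}

We now come to the only computation of the paper.
For each $h$, define two linear forms in variables $c_{ij}$, where $1 \le i, j \le n$ and $i \ne j$:
\[
	\Lambda_h(c) = \sum_{i \ne j} \alpha^{(i)}_h \alpha^{(j)}_{h+v_i} c_{ij}, \qquad
	\Lambda'_h(c) = \sum_{i \ne j} \alpha^{(j)}_{h+w} \alpha^{(i)}_{h+u_j} c_{ij}.
\]

\begin{lemma}\label{lem:local}
Let $p = h + w$.
Suppose that elements $f_x$ $(p + w \le x < h)$ of a commutative $k$-algebra satisfy the equations at $h + v_i$ and $h + u_i$ for $i \le n$.
Suppose also that $f_p = 0$ and that $P_{\pm} = f_{p \pm v_1} f_{p \pm v_2} f_{p \pm v_3}$ are invertible.
Then
\[
	F_h = P_{-} \Lambda_h(c), \qquad F_p = P_{+} \Lambda'_h(c), \qquad \text{where } c_{ij} = \frac{f_{p+v_i-v_j}}{f_{p+v_i} f_{p-v_j}}.
\]
\end{lemma}

\begin{proof}
The points $p \pm v_3$ are in the stated range even for $n = 2$, because $w - v_3 = v_1 + v_2$ and $w + v_3 = u_1 + u_2$.
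Note that $h + u_i = p - v_i$.
The equations at $h + v_i$ and $h + u_j$ each have one term containing $f_p$.
With this term removed, and with $\{i, j, l\} = \{1, 2, 3\}$, they read
\begin{align}
	f_{h+v_i} f_{p+v_i} &= \sum_{j \le n, \, j \ne i} \alpha^{(j)}_{h+v_i} f_{p+v_i-v_j} f_{p-v_l}, \label{eq:up} \\
	f_{p-v_j} f_{p+u_j} &= \sum_{i \le n, \, i \ne j} \alpha^{(i)}_{h+u_j} f_{p+v_i-v_j} f_{p+v_l}. \label{eq:down}
\end{align}
Multiplying \eqref{eq:up} by $\alpha^{(i)}_h f_{p-v_i} / f_{p+v_i}$ and summing over $i$ gives the first identity.
Multiplying \eqref{eq:down} by $\alpha^{(j)}_p f_{p+v_j} / f_{p-v_j}$ and summing over $j$ gives the second.
\end{proof}

The $c_{ij}$ are suggested by the conductances that relate the discrete BKP equation to the star-triangle transformation \cite{gk}.
For constant coefficients, the lemma is akin to the 14-point equation of King and Schief \cite{ks}.


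\section{The Laurent property for nonautonomous equations}\label{sec:main}

\begin{theorem}[Mase {\cite[Theorems~5.1 and~5.2]{mase}}]\label{thm:main}
For $n = 2$ and for $n = 3$, the following statements about \eqref{eq:main} are equivalent.
\begin{itemize}
\item[(1)]
It has the Laurent property.
\item[(2)]
For all $h \in \mathbb{Z}^3$ we have, if $n = 2$,
\begin{equation}\label{eq:hm}
	\alpha_h \alpha_{h+w} \beta_{h+v_1} \beta_{h+u_1} = \beta_h \beta_{h+w} \alpha_{h+v_2} \alpha_{h+u_2},
\end{equation}
and, if $n = 3$,
\begin{equation}\label{eq:bkp}
\begin{aligned}
	\alpha_{h+v_2} \beta_h \gamma_{h+u_1} &= \alpha_{h+v_3} \beta_{h+u_1} \gamma_h, \\
	\alpha_{h+u_2} \beta_{h+v_3} \gamma_h &= \alpha_h \beta_{h+v_1} \gamma_{h+u_2}, \\
	\alpha_h \beta_{h+u_3} \gamma_{h+v_1} &= \alpha_{h+u_3} \beta_h \gamma_{h+v_2}.
\end{aligned}
\end{equation}
\item[(3)]
Some gauge transformation makes the coefficients constant.
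\end{itemize}
In (3), the constants can be prescribed arbitrarily in $k^{\times}$.
\end{theorem}

\begin{proof}
We first note that \emph{(2) holds if and only if $\Lambda_h$ and $\Lambda'_h$ are proportional for every $h$.}
Proportionality means that
\[
	\rho_{ij} = \frac{\alpha^{(i)}_h \alpha^{(j)}_{h+v_i}}{\alpha^{(j)}_{h+w} \alpha^{(i)}_{h+u_j}}
\]
does not depend on $(i, j)$.
The equality $\rho_{12} = \rho_{21}$ is \eqref{eq:hm}.
For $n = 3$, the equalities $\rho_{21} = \rho_{31}$ and $\rho_{12} = \rho_{13}$ are the first line of \eqref{eq:bkp} at $h$ and at $h + v_1$.
Their cyclic permutations are the other two lines, and together they say $\rho_{12} = \rho_{13} = \rho_{23} = \rho_{21} = \rho_{31} = \rho_{32}$.

\medskip
(2) $\Rightarrow$ (1).
Fix a good domain $H$ and a prime $\pi$.
We show $f_h \in \mathcal{O}_\pi$ by induction.
Let $h \in H \setminus H_0$ and $p = h + w$.
Since $f_h = F_h / f_p$, we may assume $\ord_\pi f_p > 0$.
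Then $p$ is not initial, so $p + w \in H$.
By Lemma~\ref{lem:one}, the $f_{p \pm v_l}$ are units of $\mathcal{O}_\pi$, so Lemma~\ref{lem:local} applies in $\mathcal{O}_\pi / (f_p)$.
In this ring $F_p = f_p f_{p+w} = 0$.
Hence $\Lambda'_h(c) = 0$, then $\Lambda_h(c) = 0$, and then $F_h = 0$.
This says that $f_h \in \mathcal{O}_\pi$.

\medskip
(1) $\Rightarrow$ (2).
Fix $h$, put $p = h + w$, and take the good domain $H = \{ x \mid x \ge p + w \}$.
The points $p + v_l$ $(l \le 3)$, $p + u_j$ and $p + v_i - v_j$ $(i, j \le n$, $i \ne j)$ are distinct and initial, and so is $p - v_3$ if $n = 2$.
Over an algebraic closure of $k$, take a point $c$ of the hyperplane $\Lambda'_h = 0$ at which all the $c_{ij}$ and all the sums
\[
	s_j = \sum_{i \le n, \, i \ne j} \alpha^{(i)}_{h+u_j} c_{ij}
\]
are nonzero.
Such points are dense in the hyperplane, since $\Lambda'_h$ involves every variable and none of these forms does.

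By (1), we can evaluate all iterates at $X_{p+v_i-v_j} = c_{ij}$ and $X_{p+u_j} = s_j$, with every other initial value equal to $1$.
We get $f_p = \Lambda'_h(c) = 0$, and \eqref{eq:down} then gives $f_{p-v_j} = 1$ for $j \le n$.
By Lemma~\ref{lem:local}, $\Lambda_h(c) = F_h = f_h f_p = 0$.
So $\Lambda_h$ vanishes on the hyperplane $\Lambda'_h = 0$, and the two forms are proportional.

\medskip
(3) $\Rightarrow$ (1).
Constant coefficients satisfy (2), hence (1), and (1) is gauge invariant.

\medskip
(2) $\Rightarrow$ (3).
Being equivalent to (1), condition (2) is gauge invariant.
We show that all coefficients can be made equal to $1$.
This applies in particular to any constants, so it proves the last assertion as well.

Let $n = 2$.
A gauge $\phi$ multiplies $\alpha_h / \beta_h$ by
\begin{equation}\label{eq:ratio}
	\psi_{h+v_1} / \psi_{h+v_2}, \qquad \text{where } \psi_x = \phi_{x+v_3} / \phi_x.
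\end{equation}
Solving for $\psi$ along the lines of direction $v_1 - v_2$, and then for $\phi$ along the lines of direction $v_3$, we can make $\alpha = \beta$.

Now slice the lattice into the planes $x_1 + x_2 = \tau$; each shift lowers $\tau$ by one.
Take a second gauge, equal to $1$ on the planes $\tau = 0, 1$ and extended in both directions by
\[
	\alpha_h \phi_h \phi_{h+w} = \phi_{h+v_1} \phi_{h+u_1}.
\]
It makes $\alpha = 1$ everywhere.
By \eqref{eq:ratio} it leaves $\alpha / \beta$ unchanged on the planes $\tau = 1, 2$, so $\beta = 1$ there.
Relation \eqref{eq:hm} has become $\beta_h \beta_{h+w} = \beta_{h+v_1} \beta_{h+u_1}$, which carries $\beta = 1$ to all the other planes.

Let $n = 3$.
Since $\rho_{12} = \rho_{21}$, the pair $\alpha, \beta$ satisfies \eqref{eq:hm}, and the previous case lets us assume $\alpha = \beta = 1$.
Then \eqref{eq:bkp} gives $\gamma_{h+u_1} = \gamma_{h+u_2} = \gamma_h$, so $\gamma_h$ depends only on $t = h_1 + h_2 - h_3$.
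A gauge of the form $\phi_h = \theta_t$ fixes $\alpha$ and $\beta$, and multiplies $\gamma$ by $\theta_t \theta_{t-1} / (\theta_{t+1} \theta_{t-2})$.
Thus $\gamma$ is made equal to $1$ by solving a third-order recurrence for $\theta$ in both directions.
\end{proof}


\section{Denominators and degree growth}\label{sec:deg}

A reduction of \eqref{eq:main} to a one-dimensional lattice, in the sense of \cite[\S 3]{mase}, has the form
\begin{equation}\label{eq:red}
	g_m g_{m-N} = \sum_{i=1}^{n} \alpha^{(i)}_m g_{m-a_i} g_{m-N+a_i}.
\end{equation}
Here $\alpha^{(i)}_m \in k^{\times}$, $0 < a_i < N$, the pairs $\{a_i, N - a_i\}$ are distinct, $\gcd(a_1, a_2, N) = 1$, and $a_1 + a_2 + a_3 = N$ if $n = 3$.
The initial values are indeterminates $g_j = Y_j$ $(0 \le j < N)$.
The algebraic entropy is $\lim_{m \to \infty} m^{-1} \log \deg g_m$ \cite{bv}.

Denominators are commonly computed from a tropical recurrence \cite{fh}, with cancellations excluded by positivity \cite{mase, can}; in \cite{can} this is done with lexicographically lowest terms.
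For \eqref{eq:red} such terms can never cancel, whatever the coefficients.
The argument is modelled on the fact that the $\mathbf{g}$-vectors of a cluster form a lattice basis (cf.\ \cite{cluster4}).

\begin{lemma}\label{lem:nocancel}
Each $g_m$ is nonzero, and $\ord_{Y_j} g_m$ depends neither on $k$ nor on the coefficients $\alpha^{(i)}_m$.
\end{lemma}

\begin{proof}
Order the exponent vectors in $\mathbb{Z}^N$ lexicographically, reading the exponent of $Y_j$ first.
Let $\lambda(P)$ be the least exponent vector of a nonzero polynomial $P$, and put $\lambda(P/Q) = \lambda(P) - \lambda(Q)$.
The entry of $\lambda$ read first is $\ord_{Y_j}$.

Write $\lambda_m = \lambda(g_m)$, and suppose that $\lambda_{m-N}, \ldots, \lambda_{m-1}$ form a basis of $\mathbb{Z}^N$, as they do for $m = N$.
Then the $n$ terms on the right of \eqref{eq:red} have distinct values of $\lambda$.
Hence $g_m \ne 0$ and
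\[
	\lambda_m = \min_i \, (\lambda_{m-a_i} + \lambda_{m-N+a_i}) - \lambda_{m-N}.
\]
It follows that $\lambda_{m-N+1}, \ldots, \lambda_m$ again form a basis.
So this recurrence holds for all $m \ge N$, and it involves neither the field nor the coefficients.
\end{proof}

The next formula, and its use for counting lattice points, are taken from \cite[\S 6]{mase}.
We now need it only for one choice of coefficients, where it can be verified directly.

\begin{lemma}\label{lem:denom}
In \eqref{eq:main}, let $k = \mathbb{Q}$ and let all coefficients be $1$.
For a good domain $H$ and $q \in H_0$, the order $\ord_{X_q} f_h$ is $1$ if $h = q$, is $-1$ if $h \ge q - w$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Put $r = q - w$, and let $d_h$ be the claimed value, which is correct on $H_0$.
The iterates are quotients of polynomials with positive coefficients, and for such functions the order of a sum is the least of the orders.
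So it suffices to check, for $h \in H \setminus H_0$, that
\[
	d_h + d_{h+w} = \min_i \, (d_{h+v_i} + d_{h+u_i}).
\]

Suppose that $h > r$ fails.
Then no point below $h$, other than possibly $h$ itself, is $\ge r$, and at most one pair $\{h + v_i, h + u_i\}$ contains $q$.
So the right side is $0$.
The left side is $-1 + 1$ if $h = r$, and $0 + 0$ otherwise.

Suppose that $h > r$, so that $q$ does not occur in the equation at $h$.
If $h + w \ge r$, both sides are $-2$.
If not, the left side is $-1$.
In that case $h + s \ge r$ for some shift $s$, but $h + v_i$ and $h + u_i$ are never both $\ge r$, since by (W1) and (W2) this would force $h + w \ge r$.
So the right side is $-1$ too.
\end{proof}

\begin{theorem}[Mase {\cite[\S 6]{mase}}]\label{thm:ent}
If \eqref{eq:red} has the Laurent property, over any field, then $\deg g_m \le N(m+1)^2 + 1$.
Its algebraic entropy is therefore zero.
\end{theorem}

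\begin{proof}
We claim that
\begin{equation}\label{eq:bound}
	\ord_{Y_j} g_m \ge -(m+1)^2 \qquad (0 \le j < N).
\end{equation}
By Lemma~\ref{lem:nocancel}, it is enough to prove this for $k = \mathbb{Q}$ with all coefficients $1$.

Put $\sigma(x) = a_1 x_1 + a_2 x_2 + (N - a_1 - a_2) x_3$.
This map is onto $\mathbb{Z}$, and it sends $v_i, u_i, w$ to $-a_i, a_i - N, -N$ for $i \le n$.
Hence $H = \{ \sigma \ge 0 \}$ is a good domain, with $H_0 = \{ 0 \le \sigma < N \}$.
Its iterates $f_h$ are Laurent polynomials by Theorem~\ref{thm:main}, and by induction the substitution $X_q \mapsto Y_{\sigma(q)}$ takes $f_h$ to $g_{\sigma(h)}$.

Choose $h$ with $\sigma(h) = m$.
By Lemma~\ref{lem:denom}, $-\ord_{Y_j} g_m$ is at most the number of $q \le h$ with $\sigma(q) = j$.
For such a $q$, the vector $q - h$ is a sum of at most $m$ shifts.
Its last two coordinates thus lie in $[-m, 0]$, and they determine the first because $a_1 \ne 0$.
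This proves \eqref{eq:bound}.

Return to the given field and coefficients.
By induction, $g_m$ is homogeneous of degree $1$.
As it is a Laurent polynomial, \eqref{eq:bound} shows that $(Y_0 \cdots Y_{N-1})^{(m+1)^2} g_m$ is a polynomial, of degree $N(m+1)^2 + 1$.
\end{proof}


\section{Conclusion}

We have reproved the classification and the degree bound of \cite{mase} in full.
The classification rests on two facts: a prime divides the numerator of at most one iterate, and at such a zero the equation reduces to a comparison of two linear forms.
The second fact replaces the four separate computations of \cite{mase}, and irreducibility of the iterates plays no role.
The gauge for the discrete BKP equation comes from that for the Hirota-Miwa equation and one recurrence in a single variable.

The degree bound uses no information about which coefficients give a reduced equation the Laurent property, and we have not addressed that question.
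This is a real saving, because Lemma~\ref{lem:one} can fail after reduction.
For example, $g_7$ divides $g_9$ when $g_m g_{m-7} = g_{m-1} g_{m-6} + g_{m-3} g_{m-4}$, as noted in \cite{mase2}.


\begin{thebibliography}{99}

\bibitem{bv}
M. P. Bellon and C.-M. Viallet, Algebraic entropy, \emph{Comm. Math. Phys.} \textbf{204} (1999), 425--437.

\bibitem{can}
M. E. Can, Degree growth of rational maps with Laurent property, arXiv:2610.21627.

\bibitem{cs}
G. D. Carroll and D. E. Speyer, The cube recurrence, \emph{Electron. J. Combin.} \textbf{11} (2004), R73.

\bibitem{cluster1}
S. Fomin and A. Zelevinsky, Cluster algebras I: Foundations, \emph{J. Amer. Math. Soc.} \textbf{15} (2002), 497--529.

\bibitem{fz}
S. Fomin and A. Zelevinsky, The Laurent phenomenon, \emph{Adv. in Appl. Math.} \textbf{28} (2002), 119--144.

\bibitem{cluster4}
S. Fomin and A. Zelevinsky, Cluster algebras IV: Coefficients, \emph{Compos. Math.} \textbf{143} (2007), 112--164.

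\bibitem{fh}
A. P. Fordy and A. N. W. Hone, Discrete integrable systems and Poisson algebras from cluster maps, \emph{Comm. Math. Phys.} \textbf{325} (2014), 527--584.

\bibitem{gp}
P. Galashin and P. Pylyavskyy, $R$-systems, \emph{Selecta Math. (N.S.)} \textbf{25} (2019), no.~22.

\bibitem{gale}
D. Gale, The strange and surprising saga of the Somos sequences, \emph{Math. Intelligencer} \textbf{13} (1991), no.~1, 40--42.

\bibitem{gk}
A. B. Goncharov and R. Kenyon, Dimers and cluster integrable systems, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46} (2013), 747--813.

\bibitem{hirota}
R. Hirota, Discrete analogue of a generalized Toda equation, \emph{J. Phys. Soc. Japan} \textbf{50} (1981), 3785--3791.

\bibitem{hone}
A. N. W. Hone, Singularity confinement for maps with the Laurent property, \emph{Phys. Lett. A} \textbf{361} (2007), 341--345.

\bibitem{copr}
M. Kanki, J. Mada, T. Mase and T. Tokihiro, Irreducibility and co-primeness as an integrability criterion for discrete equations, \emph{J. Phys. A} \textbf{47} (2014), 465204.

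\bibitem{ks}
A. D. King and W. K. Schief, Bianchi hypercubes and a geometric unification of the Hirota and Miwa equations, \emph{Int. Math. Res. Not.} (2015), no.~16, 6842--6878.

\bibitem{mase}
T. Mase, Investigation into the role of the Laurent property in integrability, \emph{J. Math. Phys.} \textbf{57} (2016), 022703; arXiv:1505.01722.

\bibitem{mase2}
T. Mase, A study on the domain independence of the Laurent property, the irreducibility and the coprimeness in lattice equations, \emph{Open Commun. Nonlinear Math. Phys.} \textbf{4} (2024), 79--113.

\bibitem{miwa}
T. Miwa, On Hirota's difference equations, \emph{Proc. Japan Acad. Ser. A} \textbf{58} (1982), 9--12.

\bibitem{speyer}
D. E. Speyer, Perfect matchings and the octahedron recurrence, \emph{J. Algebraic Combin.} \textbf{25} (2007), 309--348.

\end{thebibliography}

\end{document}
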